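\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sh}[1]{{#1}^{\sharp}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\summu}{\sideset{}{'}\sum_{\mu}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Small data decay and its failure for quadratic\\
nonlinear Schr\"odinger systems without mass resonance\\
in two space dimensions}
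\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We prove that the two-wave quadratic Schr\"odinger system on $\R^2$, with positive masses and a conserved $L^2$ norm, satisfies the small data estimate $\|u(t)\|_{L^\infty}\le C\eps/(1+t)$ if and only if $m_2=2m_1$. For every other mass ratio, $t\|u(t)\|_{L^\infty}$ reaches a fixed size for some arbitrarily small Schwartz data, and for generic data if $m_2>m_1$. We obtain a similar result for the three-wave system. We also classify the two-wave system for all complex coefficients and all but two real mass ratios, and find new ranges of global existence and scattering. The results follow from a reduction of general quadratic systems to an explicit ordinary differential equation at frequency zero.\\

\noindent{\bf Key Words:}\
Nonlinear Schr\"odinger systems; mass resonance; time decay; normal form; instability.\\

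\noindent{\bf 2020 Mathematics Subject Classification:}\
35Q55, 35B40, 35B35

\section{Introduction}\label{sec_intro}

We study small solutions of
\begin{equation}\label{NLS}
\left\{\begin{array}{ll}
\op{L}_{m_j}u_j=F_j(u), & t>0,\ x\in\R^2,\ j=1,\dots,N,\\
u_j(0,x)=\varphi_j(x), & x\in\R^2,\ j=1,\dots,N.
\end{array}\right.
\end{equation}
Here $\op{L}_m=i\pa_t+\frac1{2m}\Delta$, the masses $m_j$ are non-zero real numbers, and each $F_j$ is a homogeneous quadratic polynomial in $(u,\cc u)$. Free waves decay like $t^{-1}$, so the nonlinearity acts as a potential which just fails to be integrable in time. The basic question is for which masses and nonlinearities all localized data of small size $\eps$ give global solutions with
\begin{equation}\label{decay}
\|u(t)\|_{L^\infty}\le\frac{C\eps}{1+t},\qquad t\ge0.
\end{equation}
The standard models, which come from nonlinear optics and plasma physics, are the two-wave system
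\begin{equation}\label{two}
\op{L}_{m_1}u_1=\lambda_1\cc{u_1}u_2,\qquad
\op{L}_{m_2}u_2=\lambda_2u_1^2
\end{equation}
and the three-wave system
\begin{equation}\label{three}
\op{L}_{m_1}u_1=\lambda_1\cc{u_2}u_3,\qquad
\op{L}_{m_2}u_2=\lambda_2\cc{u_1}u_3,\qquad
\op{L}_{m_3}u_3=\lambda_3u_1u_2,
\end{equation}
with $\lambda_j\in\C\setminus\{0\}$.

We first review what is known. Hayashi--Li--Naumkin \cite{HLN1} proved the decay estimate for \eqref{two} when $\lambda_1\lambda_2>0$ and the mass resonance relation $m_2=2m_1$ holds. Li \cite{Li} extended this to general systems, including \eqref{three} with $\lambda_j>0$ and $m_3=m_1+m_2$. Ikeda--Katayama--Sunagawa \cite{IKS} treated derivative nonlinearities with a null structure. Sakoda--Sunagawa \cite{SS} unified these results under two conditions, which for \eqref{NLS} read as follows:
\begin{description}
\item[{\rm({\bf a})}] The system is invariant under $(u_j)\mapsto(e^{im_j\theta}u_j)$, $\theta\in\R$.
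\item[{\rm({\bf b})}] $\im\jb{F(z),Hz}_{\C^N}=0$ on $\C^N$ for some positive Hermitian matrix $H$.
\end{description}
The asymptotic behavior was later reduced to an ordinary differential equation by Katayama--Sakoda \cite{KS}. Masaki--Uriya \cite{MU} have made it fully explicit for \eqref{two} and \eqref{three}; their paper also describes a recent weakening of ({\bf b}). All these results assume ({\bf a}), which for \eqref{two} singles out one value of $m_1/m_2$.

Much less is known without ({\bf a}). The non-resonant terms then oscillate relative to free waves, and one might expect them to be harmless. This is the case in three dimensions \cite{GMS3}. It is also the case for the final state problem with suitable final data (\cite{MTT}, \cite{HLN2}), and for several equations in which derivatives suppress the interaction of low frequencies (\cite{Del}, \cite{GMS}; see \cite{LS} for cubic systems on $\R$). For the Cauchy problem on $\R^2$ without derivatives, Liu \cite{Liu} has recently proved \eqref{decay} up to time $\exp(c/\eps)$ for the single equation with nonlinearity $\lambda_1u^2+\lambda_2\cc u^2$. To our knowledge, the validity of \eqref{decay} for \eqref{two} has not been decided for any ratio other than $m_1/m_2=1/2$.

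This paper decides it for all ratios but two. In the physical case $m_1,m_2>0$, $\lambda_1\lambda_2>0$, the answer is the opposite of the expectation above: mass resonance is \emph{necessary} for \eqref{decay}. In particular, condition ({\bf a}) cannot be removed from the theorems of \cite{Li} and \cite{SS}, and their conclusion is destroyed by an arbitrarily small change of one mass. On the other hand, we prove global existence and \eqref{decay} for some systems which satisfy neither ({\bf a}) nor ({\bf b}).

\section{Main Results}\label{sec_result}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $\op S$ for the Schwartz space, $\jb x=\sqrt{1+|x|^2}$ and $\op U_m(t)=e^{i\frac t{2m}\Delta}$. The space $\Sigma$ is defined by the norm
\[
\|f\|_\Sigma=\|\jb x^2f\|_2+\|\nabla^2f\|_2 .
\]
Since $\Sigma$ is an algebra preserved by $\op U_m(t)$, the local theory is standard (cf.\ \cite{Caz}). For $\varphi\in\Sigma$ there is a unique maximal solution $u\in C([0,T^*);\Sigma)$, and $\|u(t)\|_\infty$ is unbounded if $T^*<\infty$. For fixed $t$, the map $\varphi\mapsto u(t)$ is a homeomorphism of the open set $\{\varphi\in\op S: T^*>t\}$ onto an open subset of $\op S$.

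We call \eqref{NLS} \emph{stable} if $T^*=\infty$ and \eqref{decay} holds whenever $\eps=\|\varphi\|_\Sigma$ is sufficiently small. We call it \emph{unstable} if there is $\eta_0>0$ such that every neighborhood of $0$ in $\op S$ contains a datum with
\[
\sup_{0<t<T^*}t\|u(t)\|_\infty\ge\eta_0 .
\]
For an unstable system, \eqref{decay} fails whichever weighted Sobolev norm is used to measure the data, even if $C\eps$ is replaced by any quantity tending to $0$ with $\eps$.

\begin{thm}\label{thm_two}
Put $\kappa=m_1/m_2$ and $\Theta=\lambda_1\lambda_2(1-\kappa)$.
\begin{itemize}
\item[(i)] Let $\Theta\in(0,\infty)$. If $\kappa=1/2$ or $|4\kappa(1-\kappa)|>1$, then \eqref{two} is stable. In the second case, for each small datum there is $u^+\in L^2$ such that
\[
\|u_j(t)-\op U_{m_j}(t)u_j^+\|_2\le C\eps^2t^{-1/2},\qquad t\ge1.
\]
\item[(ii)] If $\Theta\notin(0,\infty)$ or $|4\kappa(1-\kappa)|<1$, then \eqref{two} is unstable.
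\end{itemize}
\end{thm}

Since $0<4\kappa(1-\kappa)<1$ for $\kappa\in(0,1)\setminus\{1/2\}$, we obtain the following.

\begin{cor}\label{cor_two}
Let $m_1,m_2>0$ and $\lambda_1\lambda_2>0$. Then \eqref{two} is stable if $m_2=2m_1$, and unstable otherwise.
\end{cor}

Near the resonance the instability is generic, and it is not transient.

\begin{thm}\label{thm_generic}
Let $\Theta\in(0,\infty)$ and $|4\kappa(1-\kappa)|<1$; for instance, let $\lambda_1\lambda_2>0$ and $0<m_1<m_2\ne2m_1$. There is $\eta_0>0$ such that the set of $\varphi\in\op S$ for which the solution of \eqref{two} is global and satisfies
\[
\limsup_{t\to\infty}\,t\|u(t)\|_\infty<\eta_0
\]
is meagre in $\op S$.
\end{thm}

\begin{thm}\label{thm_three}
Let $m_j>0$ and $\lambda_j>0$ for $j=1,2,3$, and assume
\begin{equation}\label{mass3}
(m_1-m_3)(m_3-m_2)<m_1m_2 .
\end{equation}
Then \eqref{three} is stable if $m_3=m_1+m_2$, and unstable otherwise.
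\end{thm}

Condition \eqref{mass3} is automatic unless $m_3$ lies strictly between $m_1$ and $m_2$. It holds for every $m_3$ if $3-2\sqrt2<m_1/m_2<3+2\sqrt2$.

These theorems rest on a result for general systems. As in \cite{SS}, let $I_N=\{1,\dots,N\}$, $\sh I_N=\{1,\dots,2N\}$, $\sh z=(z,\cc z)\in\C^{2N}$, and $\tm_j=m_j$, $\tm_{N+j}=-m_j$ for $j\in I_N$. We write
\[
F_j(z)=\sum_{k,l\in\sh I_N}C_{jkl}\sh z_k\sh z_l=\sum_{\mu\in M_j}F_{j,\mu}(z),\qquad
M_j=\{\tm_k+\tm_l: C_{jkl}\ne0\},
\]
where $C_{jkl}=C_{jlk}$ and $F_{j,\mu}$ collects the terms with $\tm_k+\tm_l=\mu$. We also put $M_{N+j}=-M_j$ and $F_{N+j,\mu}=-\cc{F_{j,-\mu}}$. Condition ({\bf a}) says that $M_j\subset\{m_j\}$. We replace it by the much weaker condition
\begin{description}
\item[{\rm({\bf c})}] If $C_{jkl}\ne0$, then $\tm_k+\tm_l\ne0$, and $\tm_k+\mu\ne0$ for all $\mu\in M_l$.
\end{description}
We call the system \emph{non-resonant} if $m_j\notin M_j$ for all $j$. Under ({\bf c}) we define
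\begin{align}
P_j(z)&=\sum_{\mu\in M_j}\frac{m_j}\mu F_{j,\mu}(z),\label{defP}\\
Q_j(z)&=-2i\sum_{k,l:\,C_{jkl}\ne0}\frac{m_jC_{jkl}}{\tm_k+\tm_l}\,\sh z_k
\sum_{\mu\in M_l}\frac{\tm_l}\mu\,\Lambda(\tm_l,\mu,\tm_k)F_{l,\mu}(z),\label{defQ}
\end{align}
where
\[
\Lambda(m,\mu,\nu)=\log(m+\nu)-\log(\mu+\nu)-\log m+\log\mu
\]
and the logarithms have imaginary part in $[0,\pi]$. Finally we set
\[
q(z)=\sum_{j\in I_N}\sum_{\mu\in M_j}|F_{j,\mu}(z)|,\qquad
d_j(z)=\sum_{k,l}|C_{jkl}||\sh z_k|,\qquad
a_j(\tau)=\frac{m_j}{2\pi i}\int_{\R^2}u_j(e^\tau,x)\,dx .
\]

\begin{thm}\label{thm_ode}
Assume {\rm({\bf c})}. Let $\eta$ be sufficiently small and $\eps=\|\varphi\|_\Sigma\le\eta$. Suppose that $t\|u(t)\|_\infty\le\eta$ for $1\le t\le T$, where $T<T^*$. Then, for $0\le\tau\le\log T$,
\[
\Bigl|i\frac{da_j}{d\tau}-P_j(a)-Q_j(a)\Bigr|
\le C\bigl(\eta\,d_j(a)q(a)+q(a)^2+\eps^2e^{-\tau/10}\bigr).
\]
If the system is non-resonant, then also
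\[
\sup_{1\le t\le T}t\|u(t)\|_\infty\le C\Bigl(\eps+\eta^2+\sup_{0\le\tau\le\log T}|a(\tau)|\Bigr).
\]
The constant $C$ depends only on the masses and on $F$.
\end{thm}

\begin{rmk}
The new stable ranges in Theorem~\ref{thm_two} are
\[
\lambda_1\lambda_2>0,\ \ \kappa<\tfrac{1-\sqrt2}2
\qquad\text{and}\qquad
\lambda_1\lambda_2<0,\ \ \kappa>\tfrac{1+\sqrt2}2 .
\]
In the second range both ({\bf a}) and ({\bf b}) fail, and the conserved charge is indefinite. The stable resonant cases are due to \cite{HLN1} and \cite{Li}; we include their short proof.
\end{rmk}

\begin{rmk}\label{rmk_time}
If $\Theta>0$, then \eqref{decay} holds for $t\le\exp(c/\eps^2)$, whatever the value of $\kappa$ (see \S\ref{sec_stable}). So the instability in Theorem~\ref{thm_generic} is invisible on the time scale $\exp(c/\eps)$ of almost global existence.
\end{rmk}

\begin{rmk}
Three questions remain open: the two ratios $\kappa=(1\pm\sqrt2)/2$ when $\Theta>0$, the three-wave system without \eqref{mass3}, and the behavior of an unstable solution while $t\|u(t)\|_\infty$ is no longer small. For $\lambda_1\lambda_2>0$ the solutions of \eqref{two} are global \cite{HOT}. We do not prove that $t\|u(t)\|_\infty$ is unbounded, or that solitary waves form.
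\end{rmk}

We now explain the mechanism. A term of $F_{j,\mu}(u)$ oscillates like $e^{i\mu|x|^2/2t}$, and a free wave like $e^{im_j|x|^2/2t}$. If $\mu\ne m_j$, the mismatch helps only where $|x|\gg\sqrt t$. In the region $|x|\lesssim\sqrt t$ we expect $u_j\approx t^{-1}a_je^{im_j|x|^2/2t}$. Inserting this in \eqref{NLS} and integrating in $x$ gives $ia'=P(a)$, and the next iterate gives $Q$. For \eqref{two} with $\Theta>0$, the equation $ia'=P(a)$ conserves a positive quadratic form of Manley--Rowe type. The cubic term makes it drift: after a small modification, its derivative is a positive multiple of
\[
-\log|4\kappa(1-\kappa)|\ |a_1a_2|^2
\]
to leading order. The coefficient has a double zero at $\kappa=1/2$, which is why the system is unstable on both sides of the resonance.

Hayashi--Naumkin \cite{HN1}, \cite{HN2} observed, for single cubic equations on $\R$, that terms without gauge invariance act through the frequency zero. The reduction to one marginal mode in self-similar variables is familiar for parabolic equations \cite{BKL}. Our change of unknown is a normal form in the sense of Shatah \cite{Sha}, written with several quadratic phases as in \cite{MTT} and \cite{Del}.

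Three further points are needed here. First, the normal form must lose no power of $\log t$; we achieve this by mollifying at a scale which depends on the position. Second, the errors must vanish to the right order at the equilibria of $ia'=P(a)$, because solutions may stay near them for arbitrarily long times. Third, some solutions of the unstable systems do converge to equilibria, and we must show that not all of them do. For this we apply the general reduction to the larger system satisfied by two solutions and their difference.

\section{Preliminaries}\label{sec_prelim}

Positive constants $C$ and $c$ depend only on the masses and on $F$. For a normed space $B$, we write $f=O_B(\delta)$ if $\|f\|_B\le C\delta$.

\subsection{Self-similar variables and function spaces}

Put $\tau=\log t$, $y=x/\sqrt t$ and $U(\tau,y)=tu(t,x)$. A prime denotes $d/d\tau$. The system becomes
\[
L_{m_j}U_j=F_j(U),\qquad L_m=i\pa_\tau-i-\frac i2y\cdot\nabla+\frac1{2m}\Delta,
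\]
and, since $\op U_m(t)$ preserves the integral of functions in $\Sigma$,
\begin{equation}\label{a_eq}
a_j=\frac{m_j}{2\pi i}\int U_j\,dy,\qquad ia_j'=\frac{m_j}{2\pi i}\int F_j(U)\,dy .
\end{equation}
Let $\rho=\jb y$, $E_\mu=e^{i\mu|y|^2/2}$ and $\op T=\pa_\tau+\frac12y\cdot\nabla$. A direct calculation gives
\begin{equation}\label{conj}
E_{-\mu}L_mE_\mu=i\op T+\frac1{2m}\Delta+i\frac{\mu-m}m(y\cdot\nabla+1)+c_{m,\mu}|y|^2,
\qquad c_{m,\mu}=\frac{\mu(m-\mu)}{2m}.
\end{equation}
From $[y\cdot\nabla,\Delta]=-2\Delta$ we also obtain
\begin{equation}\label{intertwine}
i\op T\,\op U_m(1)=\op U_m(1)\Bigl(i\op T+\frac1{2m}\Delta\Bigr).
\end{equation}
Besides $\Sigma$, we use the spaces $X$ and $Y$ of continuous functions defined by
\[
[f]=\|\nabla f\|_4+\|\nabla^2f\|_2,\qquad
\|f\|_X=|f(0)|+[f],\qquad
\|f\|_Y=\|f\|_{H^2}+\|\rho\nabla f\|_2 .
\]
Integration by parts gives $\|\rho\nabla f\|_2\le C\|f\|_\Sigma$. Hence $\Sigma\subset Y\subset H^2\subset X$, and multiplication by $E_\mu$ is bounded on $\Sigma$ for real $\mu$.

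\begin{lem}\label{lem_spaces}
\begin{itemize}
\item[(1)] We have $|f|\le C\rho^{1/2}\|f\|_X$, $|f|\le C\rho^{-1/4}\|f\|_Y$ and
\[
\|\rho^{-2}f\|_2+\|\rho^{-1}\nabla f\|_2+\|\rho^{-2}f\|_Y+\|\rho^{-4}f\|_\Sigma\le C\|f\|_X .
\]
\item[(2)] For $f,g\in\Sigma$,
\[
[fg]\le C(\|f\|_\infty[g]+\|g\|_\infty[f]),\qquad
\|fg\|_\Sigma\le C(\|f\|_\infty\|g\|_\Sigma+\|g\|_\infty[f]).
\]
\item[(3)] $\op U_m(\pm1)$ is bounded on $Y$, and $\|\op U_m(\pm1)f-f\|_{H^2}\le C\|\nabla^2f\|_2$ for $f\in X$.
\item[(4)] If $i\op Tf=g$, then for $\tau\ge\tau_0$
\[
[f(\tau)]\le e^{-(\tau-\tau_0)/4}[f(\tau_0)]+\int_{\tau_0}^\tau e^{-(\tau-s)/4}[g(s)]\,ds .
\]
\end{itemize}
\end{lem}

\begin{proof}
The first bound in (1) is Morrey's inequality. The third follows from it, because $\rho^{-3/2}\in L^2$ and $\rho^{-1}\in L^4$. For the second, let $g$ be $f$ cut off smoothly at scale $R\ge1$ to $|y|\ge R$. Then $\|\nabla g\|_2\le CR^{-1}\|f\|_Y$, and
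\[
\|g\|_\infty^4\le C\|g\|_4^2\|\nabla g\|_4^2\le C\|g\|_2\|\nabla g\|_2\|\nabla g\|_4^2\le CR^{-1}\|f\|_Y^4 .
\]
Part (2) follows from $\|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|_2$. For (3), use $y\,\op U_m(t)=\op U_m(t)(y-\frac{it}m\nabla)$, and write $\op U_m(\pm1)-1$ as the product of $\Delta$ and a smooth Fourier multiplier of size $O(\jb\xi^{-2})$. For (4), integrate along the curves $y=e^{\tau/2}\xi$ and use $[f(e^{-s/2}\,\cdot\,)]\le e^{-s/4}[f]$ for $s\ge0$.
\end{proof}

We define $\op I[f]=\lim_{\delta\downarrow0}\int E_{i\delta}f\,dy$ when the limit exists. In particular $\op I[E_\nu]=2\pi i/\nu$ for real $\nu\ne0$.

\begin{lem}\label{lem_osc}
Let $\nu\in\R\setminus\{0\}$ and $f,g\in X$. Then $\op I[E_\nu fg]$ exists, and $|\op I[E_\nu fg]|\le C_\nu\|f\|_X\|g\|_X$.
\end{lem}

\begin{proof}
For $\zeta=\nu+i\delta$ with $0\le\delta\le1$ we have $E_\zeta=(1+i\zeta|y|^2)^{-1}(1+y\cdot\nabla)E_\zeta$ and $|1+i\zeta|y|^2|\ge c_\nu\rho^2$. After two integrations by parts, the integrand is bounded by
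\[
C_\nu\bigl(\rho^{-4}|fg|+\rho^{-3}|\nabla(fg)|+\rho^{-2}|\nabla^2(fg)|\bigr).
\]
By Lemma~\ref{lem_spaces}(1), the integral of this function is at most $C_\nu\|f\|_X\|g\|_X$. Dominated convergence finishes the proof.
\end{proof}

\subsection{An approximate inverse for non-resonant phases}

If $\mu\ne0,m$, the term $c_{m,\mu}|y|^2$ dominates \eqref{conj} on functions of frequency much less than $|y|$. This leads to the following lemma, which is proved in \S\ref{app_R}.

\begin{lem}\label{lem_R}
Let $\mu\in\R\setminus\{0,m\}$. There are linear operators $\op R=\op R_{m,\mu}$ and $\op K=\op K_{m,\mu}$, acting on functions of $y$, such that
\begin{gather}
\|\rho^2\op Rg\|_\infty\le C\|g\|_\infty,\qquad \|\op Rg\|_\Sigma\le C\|g\|_2,\label{R1}\\
\|\op Rg-c_{m,\mu}^{-1}\rho^{-2}g\|_\Sigma+\|\op Kg\|_\Sigma\le C\|g\|_X,\label{R2}
\end{gather}
and such that, for $g=1$ and for $g\in C_\tau\Sigma\cap C_\tau^1L^2$,
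\begin{equation}\label{R3}
L_m(E_\mu\op Rg)=E_\mu(g+i\op R\op Tg+\op Kg).
\end{equation}
\end{lem}

The next lemma is the source of the logarithms in \eqref{defQ}.

\begin{lem}\label{lem_Phi}
Let $\mu\in\R\setminus\{0,m\}$ and $k_{m,\mu}=-E_{\mu-m}\op K1\in\Sigma$. There is $B=B_{m,\mu}\in X$ such that $\frac i2y\cdot\nabla B-\op U_m(1)k_{m,\mu}$ is constant, and such that
$\Phi=\Phi_{m,\mu}=E_\mu\op R1+E_m\op U_m(-1)B$
satisfies
\begin{equation}\label{Phi}
\op I[E_\nu\Phi]=\frac{2\pi m}{\mu(m+\nu)}\Lambda(m,\mu,\nu),\qquad \nu\in\R\setminus\{-m,-\mu\}.
\end{equation}
In particular $\op I[\Phi]=0$.
\end{lem}

\begin{proof}
Put $f=\op U_m(1)k_{m,\mu}$ and
\[
B(y)=B_0-i\int_0^\infty\bigl(f(e^{-s/2}y)-f(0)\bigr)ds .
\]
The integral converges in $X$, and $\frac i2y\cdot\nabla B=f-f(0)$. By Lemma~\ref{lem_osc} we can choose $B_0\in\C$ so that $\op I[\Phi]=0$. From \eqref{conj}, \eqref{intertwine} and \eqref{R3} we get
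\[
L_m\Phi=E_\mu-f(0)E_m .
\]
The function $\psi(\nu)=\int E_\nu\Phi\,dy$ is holomorphic for $\im\nu>0$. The transpose of the spatial part of $L_m$ is $\frac i2y\cdot\nabla+\frac1{2m}\Delta$, and it maps $E_\nu$ to $\frac{i\nu}m\pa_\nu((m+\nu)E_\nu)$. Therefore
\[
\frac{i\nu}m\frac d{d\nu}\bigl((m+\nu)\psi\bigr)=2\pi i\Bigl(\frac1{\mu+\nu}-\frac{f(0)}{m+\nu}\Bigr).
\]
The right side must vanish at $\nu=0$, since otherwise $\psi(i\delta)$ would diverge as $\delta\downarrow0$. Thus $f(0)=m/\mu$, and
\[
\frac d{d\nu}\bigl((m+\nu)\psi\bigr)=\frac{2\pi m}\mu\Bigl(\frac1{m+\nu}-\frac1{\mu+\nu}\Bigr).
\]
Integration from $\nu=0$ through the upper half plane gives \eqref{Phi}.
\end{proof}

\section{A priori estimate and bootstrap argument}\label{sec_apriori}

\subsection{The normal form and the a priori estimate}\label{sec_nf}

Assume ({\bf c}). In a formula for the $j$-th component, $\sum'_\mu$ denotes a finite sum over $\mu\ne0,m_j$, and we abbreviate the subscript $(m_j,\mu)$ to $(j,\mu)$. We put $p_j=F_{j,m_j}$, so that $p=0$ for non-resonant systems. For a $\C^N$-valued function $v$, let
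\[
Ev=(E_{m_j}v_j)_{j\in I_N},\qquad
W_j^0(v)=\rho^{-2}\summu c_{j,\mu}^{-1}E_\mu F_{j,\mu}(v).
\]
We define cubic polynomials $G_{j,\mu}$ and $H_{j,\mu}$ in $(z,\cc z)$ by
\[
2\sum_{k,l}C_{jkl}\sh{(Ev)}_k\sh{W^0(v)}_l=\rho^{-2}\sum_\mu E_\mu G_{j,\mu}(v),\qquad
H_{j,\mu}(z)=i\frac d{ds}F_{j,\mu}(z-isp(z))\Big|_{s=0}.
\]
Condition ({\bf c}) ensures that $F_{j,0}=G_{j,0}=0$. Our correction term is
\[
W_j(v)=\summu E_\mu\op R_{j,\mu}g_{j,\mu},\qquad
g_{j,\mu}=F_{j,\mu}(v)+\rho^{-2}\bigl(G_{j,\mu}(v)-c_{j,\mu}^{-1}H_{j,\mu}(v)\bigr).
\]
If $\|v\|_\infty,\|\tilde v\|_\infty\le2\eta\le1$, then \eqref{R1} gives
\begin{equation}\label{W_est}
\begin{gathered}
\|\rho^2W(v)\|_\infty\le C\eta^2,\qquad
\|W(v)-W(\tilde v)\|_\infty\le C\eta\|v-\tilde v\|_\infty,\\
\|W(v)-W(\tilde v)\|_\Sigma\le C\eta\|v-\tilde v\|_2 .
\end{gathered}
\end{equation}
Let $U\in\Sigma$ with $\|U\|_\infty\le\eta$ small. By the contraction principle in $L^2\cap L^\infty$, the equation
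\begin{equation}\label{NF}
U=Ev+W(v)
\end{equation}
has a unique solution with $\|v\|_\infty\le2\eta$, and $\|v\|_\Sigma\le C\|U\|_\Sigma$. Note that only $\|U\|_\infty$ has to be small.

\begin{prp}\label{prp_apriori}
Assume {\rm({\bf c})}, and let $\eta$ be sufficiently small. Let $u$ be a solution with $\|U(\tau)\|_\infty\le\eta$ on $[\tau_0,\tau_1]$. Define $v$ by \eqref{NF}, and put $\eps_0=\|U(\tau_0)\|_\infty+[v(\tau_0)]$. Then, on $[\tau_0,\tau_1]$,
\begin{equation}\label{ap1}
[v(\tau)]\le C\bigl(\eps_0e^{-(\tau-\tau_0)/8}+\eta^2\bigr).
\end{equation}
If moreover $\eps_0\le2\eta$, the following statements hold on this interval.
\begin{itemize}
\item[(1)] $|a(\tau)|\le C\min\{\eta,\eps_0e^{C\eta(\tau-\tau_0)}\}$, and
\begin{equation}\label{ap2}
|ia_j'-P_j(a)-Q_j(a)|\le C\bigl(\eta\,d_j(a)q(a)+q(a)^2+\eps_0^2e^{-(\tau-\tau_0)/10}\bigr).
\end{equation}
\item[(2)] If the system is non-resonant, then
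\begin{gather}
\|U(\tau)\|_\infty\le C\Bigl(\eps_0+\eta^2+\sup_{[\tau_0,\tau]}|a|\Bigr),\label{ap3}\\
\|W_j(v)\|_2+\|L_{m_j}(E_{m_j}v_j)\|_2\le C\eta^2 .\label{ap4}
\end{gather}
\item[(3)] If {\rm({\bf a})} and {\rm({\bf b})} hold, then $\|U(\tau)\|_\infty\le C\eps_0$.
\end{itemize}
\end{prp}

The proof is given in Section~\ref{sec_proof}. If $\eps=\|\varphi\|_\Sigma$ is small, then $\|u(t)\|_\Sigma\le C\eps$ for $0\le t\le1$. So $\eps_0\le C\eps$ when $\tau_0=0$, and Theorem~\ref{thm_ode} follows from the proposition with $\eta$ replaced by $C\eta$. In the same way, (3) and a continuity argument prove stability under ({\bf a}) and ({\bf b}). This covers the stable resonant cases of Theorems~\ref{thm_two} and~\ref{thm_three}.

\subsection{The zero frequency equations for three waves}

For \eqref{three} we have $M_j=\{\mu_j\}$, where
\[
\mu_1=m_3-m_2,\qquad \mu_2=m_3-m_1,\qquad \mu_3=m_1+m_2 .
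\]
If $C_{jkl}\ne0$ and $\mu\in M_l$, then
\begin{equation}\label{charges}
\tm_k+\tm_l=\mu_j,\qquad \tm_k+\mu=m_j .
\end{equation}
So ({\bf c}) means $\mu_1\mu_2\mu_3\ne0$, which we now assume. We put
\[
\gamma_j=\frac{\lambda_jm_j}{\mu_j},\qquad \Gamma=\gamma_1\gamma_2\gamma_3,\qquad
\sigma_j=\log\Bigl|\frac{\mu_j}{m_j}\Bigr| .
\]
Then $P(a)=(\gamma_1\cc{a_2}a_3,\gamma_2\cc{a_1}a_3,\gamma_3a_1a_2)$, and $q=q(a)$ is comparable to $|a_1a_2|+|a_1a_3|+|a_2a_3|$. When all $\gamma_j$ are positive we also set
\[
n_j=|a_j|^2/\gamma_j,\qquad J_1=n_1+n_3,\qquad J_2=n_2+n_3,
\]
and, for given $\alpha_1,\alpha_2>0$,
\begin{equation}\label{defD}
D_1=-(\alpha_1+\alpha_2)\sigma_3-\alpha_2\sigma_2,\qquad
D_2=-(\alpha_1+\alpha_2)\sigma_3-\alpha_1\sigma_1 .
\end{equation}

\begin{lem}\label{lem_V}
Let $u$ be a solution of \eqref{three} as in Proposition~\ref{prp_apriori}, with $\eps_0\le2\eta$. Put $\op E=\eps_0^3e^{-(\tau-\tau_0)/12}$.
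\begin{itemize}
\item[(1)] $(\cc{a_1}\,\cc{a_2}a_3)'=i\bigl(\cc{\gamma_1}|a_2a_3|^2+\cc{\gamma_2}|a_1a_3|^2-\gamma_3|a_1a_2|^2\bigr)+O(\eta q^2+\eps_0\op E)$.
\item[(2)] If all $\gamma_j$ are positive, then for $\{j,k\}=\{1,2\}$
\[
J_j'=-2\Gamma(\sigma_j+\sigma_3)n_kJ_j+2\Gamma(\sigma_j-\sigma_3)n_jn_3+O(\eta q^2+\op E).
\]
\item[(3)] Suppose in addition that $\pm D_1>0$ and $\pm D_2>0$, with the same sign. Then there is a real polynomial $V$, comparable to $|z|^2$ near $z=0$, such that for small $\eta$
\[
\pm V(a)'\ge cq^2-C\op E .
\]
\end{itemize}
\end{lem}

\begin{proof}
We have $|Q(a)|\le C|a|q$ and $|a_j|d_j(a)\le Cq$. Hence the right side of \eqref{ap2} is $O(\eta q^2+\op E)$ after multiplication by $a_j$. It is $O(\eta q^2+\eps_0\op E)$ after multiplication by the other two components of $a$. This gives (1).

For positive $\gamma_j$, formulas \eqref{defQ} and \eqref{charges} give
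\begin{align*}
-iQ_j(a)&=\gamma_j\bigl(\Lambda_{jk}\gamma_k|a_3|^2-\Lambda_{j3}\gamma_3|a_k|^2\bigr)a_j,\qquad\{j,k\}=\{1,2\},\\
-iQ_3(a)&=-\gamma_3\bigl(\Lambda_{31}\gamma_1|a_2|^2+\Lambda_{32}\gamma_2|a_1|^2\bigr)a_3,
\end{align*}
with constants satisfying $\re\Lambda_{jl}=\sigma_j+\sigma_l$. Put $h=\im(\cc{a_1}\,\cc{a_2}a_3)$. Up to errors $O(\eta q^2+\op E)$ we obtain
\begin{align*}
n_j'&=2h+2\Gamma\bigl((\sigma_1+\sigma_2)n_jn_3-(\sigma_j+\sigma_3)n_1n_2\bigr),\qquad j=1,2,\\
n_3'&=-2h-2\Gamma\bigl((\sigma_1+\sigma_3)n_2n_3+(\sigma_2+\sigma_3)n_1n_3\bigr),\\
h'&=\Gamma(n_1n_3+n_2n_3-n_1n_2).
\end{align*}
The first two lines give (2). Together with the third they give, up to the same errors,
\[
\bigl(J_j-2(\sigma_j+\sigma_3)h\bigr)'=-4\Gamma\bigl(\sigma_3n_jn_3+(\sigma_j+\sigma_3)n_kn_3\bigr).
\]
Let $D_0=\min\{|D_1|,|D_2|\}$ and $V=\sum_{j=1}^2\alpha_j\bigl(J_j-2(\sigma_j+\sigma_3)h\bigr)\mp D_0h$. Then
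\[
\pm V'=\Gamma\bigl((4|D_1|-D_0)n_1n_3+(4|D_2|-D_0)n_2n_3+D_0n_1n_2\bigr)+O(\eta q^2+\op E),
\]
which proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm_two}(i)}\label{sec_stable}

If $(u_1,u_2)$ solves \eqref{two}, then $(u_1,u_1,u_2)$ solves \eqref{three} with masses $(m_1,m_1,m_2)$ and coefficients $(\lambda_1,\lambda_1,\lambda_2)$. From now on we regard \eqref{two} in this way. For $\kappa\ne1$ and $\alpha_1=\alpha_2=1$ we find
\begin{equation}\label{two_const}
\gamma_1=\gamma_2,\qquad \gamma_1\gamma_3=\frac{\Theta}{2(1-\kappa)^2},\qquad
D_1=D_2=-\log|4\kappa(1-\kappa)| .
\end{equation}
If $\Theta>0$, we multiply the last component by a constant of modulus one so that all $\gamma_j$ become positive.

Let $\Theta>0$ and $|4\kappa(1-\kappa)|>1$. Take $\tau_0=0$ and $\eta=K\eps$ with a large constant $K$, and suppose that $\|U\|_\infty\le\eta$ on $[0,\tau_1]$. Lemma~\ref{lem_V}(3) with the minus sign gives $V(a)\le C\eps^2$, so $|a|\le C\eps$ with $C$ independent of $K$. By \eqref{ap3},
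\[
\|U(\tau)\|_\infty\le C(\eps+K^2\eps^2)\le\tfrac12K\eps
\]
if $K$ is fixed large and $\eps$ is small. By continuity the bound holds as long as the solution exists. Thus $T^*=\infty$, and \eqref{decay} holds.

Next put $u_j^\flat(t,x)=t^{-1}(E_{m_j}v_j)(\log t,x/\sqrt t)$. By \eqref{ap4},
\[
\|u_j(t)-u_j^\flat(t)\|_2\le C\eps^2t^{-1/2},\qquad
\|\op L_{m_j}u_j^\flat(t)\|_2\le C\eps^2t^{-3/2}.
\]
Hence $u_j^+=\lim_{t\to\infty}\op U_{m_j}(-t)u_j^\flat(t)$ exists in $L^2$ and has the stated property. \qed

\medskip
For any $\kappa\ne1/2$ with $\Theta>0$, Lemma~\ref{lem_V}(2) gives $|J_j'|\le C(|a|^4+\op E)$. So $|a|\le C\eps$ for $\tau\le c/\eps^2$, and the same bootstrap proves Remark~\ref{rmk_time}.

\section{Proof of the instability results}\label{sec_unstable}

\subsection{Instability at the quadratic order}

\begin{prp}\label{prp_quad}
The system \eqref{three} is unstable in each of the following cases, and the data may be chosen with $\varphi_1=\varphi_2$.
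\begin{itemize}
\item[(1)] $\mu_1\mu_2\mu_3\ne0$, and $\cc{\gamma_1},\cc{\gamma_2},-\gamma_3$ lie in an open half plane whose boundary contains $0$.
\item[(2)] $m_3=m_2$ or $m_3=m_1$.
\end{itemize}
\end{prp}

The half plane condition appears in \cite{MU} as a blow-up criterion for the resonant ordinary differential equation.

\begin{proof}
Case (2), in which ({\bf c}) fails, is treated in \S\ref{app_equal}. In case (1), Lemma~\ref{lem_V}(1) provides $\zeta\in\C$ and $\eta>0$ such that $V=\re(\zeta\cc{a_1}\,\cc{a_2}a_3)$ satisfies $V'\ge cq^2-C\eps_0\op E$. Also $q^2\ge c|V|^{4/3}$. For the datum $\eps\varphi$ we have $a_j(0)=\frac{\eps m_j}{2\pi i}\int\varphi_j+O(\eps^2)$. So we can fix $\varphi\in\op S$ with $\varphi_1=\varphi_2$ such that $V\ge c\eps^3$ at $\tau=0$ for small $\eps$. If $t\|u(t)\|_\infty\le\eta$ on $(0,T^*)$, then $T^*=\infty$ and
\[
V(\tau)\ge c\eps^3-C\eps^4+c\int_0^\tau|V|^{4/3}ds .
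\]
For small $\eps$ this makes $V$ unbounded, which contradicts $|a|\le C\eta$.
\end{proof}

\subsection{Solutions which remain small}

In this subsection we consider \eqref{three} under the assumptions
\begin{equation}\label{cubic_case}
m_3\ne m_1+m_2,\qquad \gamma_1,\gamma_2,\gamma_3>0,\qquad D_1,D_2>0\ \text{ for some }\alpha_1,\alpha_2>0 .
\end{equation}
Either $\op S_0=\op S(\R^2;\C^3)$ and $k_0=2$, or the system comes from \eqref{two}, $\op S_0=\{\varphi\in\op S:\varphi_1=\varphi_2\}$ and $k_0=1$. Let $\Omega_n=\{\varphi\in\op S_0:T^*>e^n\}$. We call a set \emph{thin} if it has the form $\Psi^{-1}(L)$, where $\Psi$ is a homeomorphism of some $\Omega_n$ onto an open subset of $\op S_0$, and $L$ is a closed real subspace of codimension at least $k_0$. Such a set is closed in $\Omega_n$ and nowhere dense in $\op S_0$.

\begin{lem}\label{lem_thin}
Assume \eqref{cubic_case}. There are $\eta_0>0$ and countably many thin sets whose union contains every $\varphi\in\op S_0$ with the following properties: $T^*=\infty$, $\limsup_{\tau\to\infty}\|U(\tau)\|_\infty<\eta_0$, and $\delta J_1\le J_2\le J_1/\delta$ for some $\delta>0$ and all large $\tau$.
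\end{lem}

\begin{proof}
Let $\eta_1$ be a small constant, and put $\eta_0=\eta_1^2$.

\smallskip
\noindent\emph{Step 1: convergence to an equilibrium.}
Let $\varphi$ be as in the statement. By \eqref{ap1}, for all large integers $n$,
\begin{equation}\label{class0}
\sup_{\tau\ge n}\|U(\tau)\|_\infty\le\eta_0,\qquad [v(n)]\le\eta_0 .
\end{equation}
Lemma~\ref{lem_V}(3) shows that $q(a)^2$ is integrable at infinity and that $V(a)$ has a limit $V_\infty\ge0$.

If $V_\infty=0$, integration over $[\tau,\infty)$ gives $V(a(\tau))=O(e^{-\tau/12})$. So, for large $n$,
\begin{equation}\label{classA}
|a(\tau)|\le\eta_0e^{-(\tau-n)/24},\qquad\tau\ge n .
\end{equation}
If $V_\infty>0$, then $J_1$ and $J_2$ are eventually bounded below. Since $n_1J_2+n_2J_1\le Cq^2$, the function $|a_1|^2+|a_2|^2$ is integrable. It tends to $0$, because $a'$ is bounded. By \eqref{ap2}, $|a_3'|\le C(|a_1|^2+|a_2|^2)+O(e^{-\tau/10})$, so $a_3$ has a limit, which is not $0$. Thus there is $\beta\in(\mathbb Q+i\mathbb Q)\setminus\{0\}$ such that, for large $n$,
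\begin{equation}\label{classB}
|a(\tau)-(0,0,\beta)|\le\eta_0|\beta|,\qquad\tau\ge n .
\end{equation}
Condition \eqref{class0}, together with \eqref{classA} or \eqref{classB}, defines countably many classes of solutions. We fix one class and show that its data lie in a thin set.

\smallskip
\noindent\emph{Step 2: the difference of two solutions.}
Let $u\ne\tilde u$ belong to the class. Put
\[
b=\tilde a-a,\qquad \Delta_0=\|\tilde U(n)-U(n)\|_\Sigma,\qquad
\Delta(\tau)=\Delta_0+\sup_{[n,\tau]}\|\tilde U-U\|_\infty .
\]
We claim that, for $\tau\ge n$,
\begin{gather}
c|b(\tau)|\le\Delta(\tau)\le C\Bigl(\Delta_0+\sup_{[n,\tau]}|b|\Bigr),\label{diff1}\\
|ib'-P(\tilde a)+P(a)|\le C\eta_1\bigl(|a|+|\tilde a|+e^{-(\tau-n)/10}\bigr)\Delta(\tau).\label{diff2}
\end{gather}
Fix $\tau$, and put $\vartheta=\eta_1/\Delta(\tau)$ and $w=\vartheta(\tilde u-u)$. Then
\[
\op L_{m_j}w_j=\sum_{k,l}C_{jkl}\sh{(u+\tilde u)}_k\sh w_l .
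\]
So $(u,\tilde u,w)$ solves a system of nine equations which does not depend on $\vartheta$. This system is non-resonant and satisfies ({\bf c}).

In its normal form \eqref{NF}, the first six components are $(v,\tilde v)$. The functions $g_{j,\mu}$ of the last three components are real linear in the last three unknowns $v^w$. By \eqref{R1}, this gives $\|v^w(n)\|_\Sigma\le C\vartheta\Delta_0$. Hence Proposition~\ref{prp_apriori} applies to the larger system on $[n,\tau]$, with $\eta=C\eta_1$ and $\eps_0\le C(\eta_0+\vartheta\Delta_0)$. The zero frequency amplitude is $(a,\tilde a,\vartheta b)$, and $|a|+|\tilde a|\le C\eta_0$. We obtain $\vartheta|b|\le C\eta_1$ and, from \eqref{ap3},
\[
\eta_1=\vartheta\Delta(\tau)\le C\eta_1^2+C\vartheta\Bigl(\Delta_0+\sup_{[n,\tau]}|b|\Bigr).
\]
This proves \eqref{diff1}. For the larger system, $q\le C\eta_1(|a|+|\tilde a|)$ and $|Q|\le C\eta_1q$. Dividing the last three components of \eqref{ap2} by $\vartheta$ gives \eqref{diff2}.

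\smallskip
\noindent\emph{Step 3: a cone condition.}
In case \eqref{classA}, we have $|b'|\le C\eta_1e^{-(\tau-n)/24}\Delta(\tau)$ and $b\to0$. Since $\Delta$ is bounded, $\sup|b|\le C\eta_1\sup\Delta$. With \eqref{diff1} this gives
\begin{equation}\label{coneA}
|b(n)|\le C\eta_1\Delta_0 .
\end{equation}
In case \eqref{classB}, put $\varpi=\sqrt{\gamma_1\gamma_2}\,|\beta|$ and
\[
z_\pm=\sqrt{\gamma_2}\,b_1\mp i\frac\beta{|\beta|}\sqrt{\gamma_1}\,\cc{b_2},\qquad
\Delta_*=\sup_{\tau\ge n}e^{-\varpi(\tau-n)/2}\Delta(\tau)<\infty .
\]
The linearization of $ia'=P(a)$ at $(0,0,\beta)$ is $z_\pm'=\pm\varpi z_\pm$, $b_3'=0$. Hence \eqref{diff2} gives
\[
|z_+'-\varpi z_+|+|z_-'+\varpi z_-|+|b_3'|
\le C\eta_1\bigl(\varpi+e^{-(\tau-n)/10}\bigr)e^{\varpi(\tau-n)/2}\Delta_* .
\]
We integrate the equation for the bounded function $z_+$ from $\tau=\infty$, and the other two from $\tau=n$. The result is
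\[
|z_+|\le C\eta_1e^{\varpi(\tau-n)/2}\Delta_*,\qquad
|z_-|+|b_3|\le C\Delta_0+C\eta_1e^{\varpi(\tau-n)/2}\Delta_*,
\]
with $C$ independent of $\beta$ and $n$. By \eqref{diff1}, $\Delta_*\le C\Delta_0+C\eta_1\Delta_*$. Therefore
\begin{equation}\label{coneB}
|z_+(n)|\le C\eta_1\Delta_0 .
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.}
Both \eqref{coneA} and \eqref{coneB} have the form
\[
|\ell(\tilde U(n)-U(n))|\le C\eta_1\|\tilde U(n)-U(n)\|_\Sigma ,
\]
where $\ell$ is a continuous real linear map on $\op S_0$ of finite rank at least $k_0$. Multiples of a fixed Gaussian give a right inverse $\iota$ on the range of $\ell$, with $\|\iota\xi\|_\Sigma\le C|\xi|$ uniformly in $\beta$. Put $\Pi=1-\iota\ell$. For small $\eta_1$ we get
\[
|\ell(\tilde U(n)-U(n))|\le\|\Pi(\tilde U(n)-U(n))\|_\Sigma .
\]
So $\ell(U(n))=f(\Pi U(n))$ on the class, where $f$ is Lipschitz for the norm of $\Sigma$. Extend each real coordinate of $f$ to a Lipschitz function on $\ker\ell$. Then $U\mapsto U-\iota f(\Pi U)$ is a homeomorphism of $\op S_0$. Its composition $\Psi$ with $\varphi\mapsto U(n)$ maps the data of the class into $\ker\ell$.
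\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_generic} and \ref{thm_two}(ii)]
If $\Theta>0$ and $|4\kappa(1-\kappa)|<1$, then \eqref{cubic_case} holds by \eqref{two_const}, and $J_1=J_2$. So Lemma~\ref{lem_thin} gives Theorem~\ref{thm_generic}. By Baire's theorem the complement of a meagre set in $\op S$ is dense, and hence the system is unstable.

If $\kappa\ne1$ and $\Theta\notin(0,\infty)$, then $\gamma_3/\cc{\gamma_1}\notin(0,\infty)$ by \eqref{two_const}, and Proposition~\ref{prp_quad}(1) applies. If $\kappa=1$, Proposition~\ref{prp_quad}(2) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_three}}

For three waves, the equilibria on the $a_1$-axis and the $a_2$-axis may be attracting. We find growing solutions between their basins.

\begin{prp}\label{prp_cubic}
Assume \eqref{cubic_case} and $(\sigma_1+\sigma_3)(\sigma_2+\sigma_3)>0$. Then \eqref{three} is unstable.
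\end{prp}

\begin{proof}
Fix small constants $\delta$ and $\eta_0$, the latter no larger than in Lemma~\ref{lem_thin}. Suppose that all data in some neighborhood of $0$ in $\op S$ give global solutions with $\sup_tt\|u(t)\|_\infty<\eta_0$. For small $\eps$, this neighborhood contains a connected open set $\Omega$ which contains the arc
\[
\eps e^{-|x|^2}(\cos s,\sin s,0),\qquad 0\le s\le\pi/2,
\]
and lies within $\Sigma$-distance $\eps^2$ of it. For data in $\Omega$, Lemma~\ref{lem_V}(3) with $\tau_0=0$ gives $|a(\tau)|\ge c\eps$ for all $\tau\ge0$. Put $\tau_\eps=24\log(1/\eps)$, so that $\op E\le C\eps^5$ for $\tau\ge\tau_\eps$. Since $|a'|\le C(|a|^2+\eps^2)$, we have $a(\tau_\eps)=a(0)+o(\eps)$.

For $\{j,k\}=\{1,2\}$, let $O_j$ be the set of data in $\Omega$ for which $J_j<\delta J_k$ at some time $\tau\ge\tau_\eps$. These two sets are open, and each contains an end of the arc.

We claim that they are disjoint. Suppose that $J_j=\delta J_k$ at a time $\tau\ge\tau_\eps$. Then $n_j,n_3\le\delta J_k$ and $n_k\ge(1-\delta)J_k$. So $q^2$ is comparable to $n_kJ_j$, $q^2\ge c\delta\eps^4$, and $n_jn_3\le C\delta q^2$. Lemma~\ref{lem_V}(2) gives
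\[
(J_j-\delta J_k)'=-2\Gamma(\sigma_j+\sigma_3)n_kJ_j+O\bigl((\delta+\eta_0)q^2+\eps^5\bigr).
\]
This derivative is non-zero, and its sign is the same for $j=1$ and $j=2$. A solution which visits both regions $\{J_j<\delta J_k\}$ must leave one and enter the other, which is therefore impossible.

By Lemma~\ref{lem_thin}, $\Omega\setminus(O_1\cup O_2)$ is covered by countably many thin sets. Their intersections with $\Omega$ are closed in $\Omega$, because $\Omega\subset\Omega_n$ for all $n$. By Baire's theorem, $\Omega=\cc{O_1}\cup\cc{O_2}$, with closures taken in $\Omega$. Since $\Omega$ is connected, the set $Z=\cc{O_1}\cap\cc{O_2}$ is not empty. It is disjoint from $O_1\cup O_2$.

We apply Baire's theorem again, now to $Z$. There are a thin set $\Psi^{-1}(L)$ and an open set $\op B\subset\Omega$ with $\emptyset\ne\op B\cap Z\subset\Psi^{-1}(L)$. We may assume that $\Psi(\op B)$ is convex. As $L$ has codimension at least $2$, the set $\op B\setminus\Psi^{-1}(L)$ is connected and dense in $\op B$. It therefore meets both $O_1$ and $O_2$. But it is covered by the closed sets $\cc{O_1}$ and $\cc{O_2}$, which have no common point in it. This is a contradiction.
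\end{proof}

To prove Theorem~\ref{thm_three}, we may assume $m_3\ne m_1+m_2$ and $m_2\le m_1$. If $m_3\in\{m_1,m_2\}$, we use Proposition~\ref{prp_quad}(2). If $m_3<m_2$, then $\gamma_1,\gamma_2,-\gamma_3<0$, and we use Proposition~\ref{prp_quad}(1).

Let $m_3>m_1$. Then all $\gamma_j$ are positive. With $\alpha_j=m_j$ we have
\[
D_1=(m_1+m_2)\log\frac{m_3}{m_1+m_2}+m_2\log\frac{m_2}{m_3-m_1},\qquad
\frac{\pa D_1}{\pa m_3}=\frac{m_1(m_3-m_1-m_2)}{m_3(m_3-m_1)} .
\]
As $D_1$ vanishes at $m_3=m_1+m_2$, it is positive for all other $m_3>m_1$. The same holds for $D_2$. Moreover, for $\{j,k\}=\{1,2\}$,
\[
e^{\sigma_j+\sigma_3}-1=\frac{m_k(m_3-m_1-m_2)}{m_jm_3},
\]
so $\sigma_1+\sigma_3$ and $\sigma_2+\sigma_3$ have the same sign. Proposition~\ref{prp_cubic} applies.

Finally, let $m_2<m_3<m_1$. The triple $(u_3,\cc{u_2},u_1)$ solves \eqref{three} with masses $(m_3,-m_2,m_1)$ and coefficients $(\lambda_3,-\lambda_2,\lambda_1)$. For this system all $\gamma_j$ are positive, and
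\[
e^{\sigma_3}=\frac{m_3-m_2}{m_1},\qquad
e^{\sigma_1+\sigma_3}=1-\frac{m_2(m_1+m_2-m_3)}{m_1m_3},\qquad
e^{\sigma_2+\sigma_3}=\frac{(m_1-m_3)(m_3-m_2)}{m_1m_2}.
\]
All three numbers are less than $1$, the last by \eqref{mass3}. Hence $D_1,D_2>0$ by \eqref{defD}, and Proposition~\ref{prp_cubic} applies again. \qed

\section{Proof of Proposition~\ref{prp_apriori}}\label{sec_proof}

We return to the general system. We have $U\in C_\tau\Sigma\cap C^1_\tau L^2$. By \eqref{W_est}, $v\in C_\tau\Sigma$. The derivative of $W$ at $v$ is an operator of norm $O(\eta)$ on $L^2$, and it depends continuously on $v\in L^\infty$. Taking difference quotients in \eqref{NF}, we see that $v\in C^1_\tau L^2$. So we can define $r\in C_\tau L^2$ by
\begin{equation}\label{v_eq}
E_{-m_j}L_{m_j}(E_{m_j}v_j)=i\op Tv_j+\frac1{2m_j}\Delta v_j=p_j(v)+r_j .
\end{equation}
We put $v^0=v(\tau,0)$ and $\omega=q(v^0)+[v]$.

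\subsection{The remainder in the normal form}

\begin{lem}\label{lem_r}
We have $r_j=\sum'_\mu F_{j,\mu}(v^0)k_{j,\mu}+O_Y(\eta\omega)$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the ideal of polynomials in $(z,\cc z)$ generated by all $F_{l,\mu}$, $l\in\sh I_N$. It contains $G_{j,\mu}$. It also contains the derivative of any polynomial along the vector field $-ip$, and in particular $H_{j,\mu}$. By Lemma~\ref{lem_spaces}(2),
\begin{equation}\label{ideal}
\|F_{j,\mu}(v)-F_{j,\mu}(v^0)\|_X\le C\eta\omega,\qquad
\|G(v)\|_X\le C\eta^{d-2}\omega
\end{equation}
for each homogeneous $G\in\mathfrak a$ of degree $d$.

Put $W^1=W-W^0$. By \eqref{R1}, \eqref{R2} and \eqref{ideal}, $\|W^1\|_\Sigma\le C\omega$ and $\|W^1\|_\infty\le C\eta^2$. We expand $F_j(Ev+W^0+W^1)$. By Lemma~\ref{lem_spaces}(2), every term containing $W^1$ is $O_\Sigma(\eta\omega)$. The term $F_j(W^0)$ is a sum of terms $E_\mu\rho^{-4}G(v)$ with quartic $G\in\mathfrak a$, so it obeys the same bound. Thus
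\begin{equation}\label{FU}
F_j(U)=\sum_\mu E_\mu\bigl(F_{j,\mu}(v)+\rho^{-2}G_{j,\mu}(v)\bigr)+O_\Sigma(\eta\omega).
\end{equation}
By \eqref{v_eq}, $\op Tv=-ip(v)+O_{L^2}(\omega+\|r\|_2)$. The chain rule, \eqref{ideal} and Lemma~\ref{lem_spaces}(1) give
\[
i\op Tg_{j,\mu}=H_{j,\mu}(v)+O_{L^2}(\eta\omega+\eta\|r\|_2).
\]
Using \eqref{R1} and \eqref{R2}, we obtain
\begin{align*}
i\op R_{j,\mu}\op Tg_{j,\mu}&=c_{j,\mu}^{-1}\rho^{-2}H_{j,\mu}(v)+O_\Sigma(\eta\omega+\eta\|r\|_2),\\
\op K_{j,\mu}g_{j,\mu}&=F_{j,\mu}(v^0)\op K_{j,\mu}1+O_\Sigma(\eta\omega).
\end{align*}
We insert these in \eqref{R3} to compute $L_{m_j}W_j$, and subtract the result from \eqref{FU}. This gives
\[
r_j=\summu F_{j,\mu}(v^0)k_{j,\mu}+\rho^{-2}G_{j,m_j}(v)+O_\Sigma(\eta\omega+\eta\|r\|_2).
\]
The second term is $O_Y(\eta\omega)$. Taking $L^2$ norms yields $\|r\|_2\le C\omega$, and the lemma follows.
\end{proof}

Put $A_j=\op U_{m_j}(1)v_j$. By Lemma~\ref{lem_spaces}(3), $[A]$ is comparable to $[v]$, and $\|A-v\|_\infty\le C[v]$. By \eqref{intertwine},
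\begin{equation}\label{A_eq}
i\op TA_j=\op U_{m_j}(1)\bigl(p_j(v)+r_j\bigr).
\end{equation}
Since $q(v^0)\le C\eta^2$, we have
\begin{equation}\label{rough}
[p(v)]\le C\eta[v],\qquad \|r\|_Y\le C(\eta^2+\eta[v]).
\end{equation}
Lemma~\ref{lem_spaces}(4) and Gronwall's inequality now give \eqref{ap1}.

\subsection{The equation at frequency zero}

From now on $\eps_0\le2\eta$, so $\omega\le C\eta$ by \eqref{ap1}. For $l\in\sh I_N$, let
\[
\op X_l=E_{\tm_l}X+\sum_{\mu\in M_l}E_\mu\rho^{-2}X,
\]
with the norm of a sum of spaces. It contains $\Sigma$. By ({\bf c}) and Lemma~\ref{lem_osc}, $\op I$ is bounded on $\op X_l$, and
\begin{equation}\label{bilinear}
|\op I[fg]|\le C\|f\|_{\op X_k}\|g\|_{\op X_l}\qquad\text{if }C_{jkl}\ne0\text{ for some }j .
\end{equation}
Indeed, a product of two terms with the factor $\rho^{-2}$ is $O(\rho^{-3})$, and all other products have a non-zero phase.

By \eqref{R1}, \eqref{R2} and \eqref{ideal},
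\begin{equation}\label{W_exp}
W_j=\summu F_{j,\mu}(v^0)E_\mu\op R_{j,\mu}1+O_{\op X_j}(\eta\omega).
\end{equation}
In particular $U_j=v_j^0E_{m_j}+O_{\op X_j}(\omega)$. From \eqref{a_eq} and \eqref{bilinear} we deduce
\begin{equation}\label{a_v0}
a=v^0+O(\omega),\qquad |a|\le C\eta,\qquad |a'|\le C\omega .
\end{equation}
Thus $F_{j,\mu}(v^0)=F_{j,\mu}(a)+O(\eta\omega)$, and we may replace $v^0$ by $a$ in Lemma~\ref{lem_r} and in \eqref{W_exp}. Also $F_{j,\mu}(a)'=O(\eta\omega)$. Below we write $q=q(a)$.

Next we subtract from $A$ the part which is determined by $a$. Put
\[
Z_j=A_j-\summu F_{j,\mu}(a)B_{j,\mu}.
\]
Then $\omega\le C(q+[Z])$ and $[Z(\tau_0)]\le C\eps_0$. By \eqref{A_eq}, \eqref{rough} and Lemmas~\ref{lem_Phi} and~\ref{lem_r}, we have $[\op TZ]\le C\eta\omega$. Hence, for some constant $C_0$,
\[
[Z(\tau)]\le\Xi(\tau):=C_0\eps_0e^{-(\tau-\tau_0)/4}+C_0\eta\int_{\tau_0}^\tau e^{-(\tau-s)/4}(q+[Z])\,ds,
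\]
and the Lipschitz function $q$ satisfies $|q'|\le C_0\eta(q+\Xi)$ almost everywhere. For small $\eta$ it follows that
\[
(\Xi-16C_0\eta q)'\le-\tfrac14\Xi+2C_0\eta(q+\Xi)\le-\tfrac18(\Xi-16C_0\eta q).
\]
With $\theta=\eps_0e^{-(\tau-\tau_0)/8}$, we conclude that
\begin{equation}\label{Z_est}
[Z]\le C(\eta q+\theta),\qquad \omega\le C(q+\theta).
\end{equation}

Now $\op U_{m_j}(-1)Z_j$ equals a constant plus $O_X([Z])$. So \eqref{NF}, \eqref{W_exp} and \eqref{Z_est} give
\begin{equation}\label{U_exp}
U_j=a_jE_{m_j}+\summu F_{j,\mu}(a)\Phi_{j,\mu}+O_{\op X_j}(\eta q+\theta).
\end{equation}
Here the coefficient of $E_{m_j}$ has been identified by applying $\op I$ and using $\op I[\Phi_{j,\mu}]=0$. The conjugate components have the same expansion, with $\Phi_{N+j,\mu}=-\cc{\Phi_{j,-\mu}}$. These functions also satisfy \eqref{Phi}, with $m=\tm_{N+j}$, because $\Lambda(-m,-\mu,-\nu)=\cc{\Lambda(m,\mu,\nu)}$.

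If $C_{jkl}\ne0$, then \eqref{bilinear} and \eqref{U_exp} give
\begin{align*}
\int\sh U_k\sh U_l\,dy
={}&\frac{2\pi i}{\tm_k+\tm_l}\sh a_k\sh a_l
+\sh a_k\sum_{\mu\ne\tm_l}F_{l,\mu}(a)\op I[E_{\tm_k}\Phi_{l,\mu}]
+\sh a_l\sum_{\mu\ne\tm_k}F_{k,\mu}(a)\op I[E_{\tm_l}\Phi_{k,\mu}]\\
&+O\bigl(d_j(a)(\eta q+\theta)+(q+\theta)^2\bigr).
\end{align*}
We insert this in \eqref{a_eq}, and use \eqref{Phi} and $\Lambda(m,m,\nu)=0$. The result is
\[
ia_j'=P_j(a)+Q_j(a)+O\bigl(\eta\,d_j(a)q+q^2+(|a|+\theta)\theta\bigr).
\]
In particular $|a'|\le C\eta(|a|+\theta)$. Since $|a(\tau_0)|\le C\eps_0$, we get $|a|\le C\eps_0e^{C\eta(\tau-\tau_0)}$. Therefore $(|a|+\theta)\theta\le C\eps_0^2e^{-(\tau-\tau_0)/10}$, and part (1) is proved.

\subsection{Pointwise estimates}

Let the system be non-resonant. By \eqref{rough}, $\|r\|_Y\le C\eta^2$, and together with \eqref{W_est} this gives \eqref{ap4}. By \eqref{A_eq} and Lemma~\ref{lem_spaces},
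\[
|\op TA|\le C\eta^2\rho^{-1/4}.
\]
For $|y|\le1$, \eqref{ap1} and \eqref{a_v0} give $|A(\tau,y)|\le|a(\tau)|+C(\eps_0+\eta^2)$. For $|y|>1$, we follow the curve $s\mapsto(s,e^{-(\tau-s)/2}y)$ backward until it meets the unit circle or the time $\tau_0$. The integral of $\rho^{-1/4}$ over this part of the curve is at most $8$, and $\|A(\tau_0)\|_\infty\le C\eps_0$. Hence
\[
\|A(\tau)\|_\infty\le C\Bigl(\eps_0+\eta^2+\sup_{[\tau_0,\tau]}|a|\Bigr).
\]
Since $\|U\|_\infty\le\|A\|_\infty+C([v]+\eta^2)$, this proves \eqref{ap3}.

Finally, assume ({\bf a}) and ({\bf b}). The argument here is that of \cite{HLN1}, \cite{Li} and \cite{SS}. We have $W=0$, $r=0$ and $p=F$. So Lemma~\ref{lem_spaces}(4) gives $[v]\le C\theta$, and \eqref{A_eq} becomes $i\op TA=F(A)+O_{L^\infty}(\eta\theta)$. By ({\bf b}), the quantity $\jb{A,HA}_{\C^N}^{1/2}$ changes by at most $C\eta\eps_0$ along each curve $y=e^{\tau/2}\xi$. This proves (3). \qed

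\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem_R}}\label{app_R}

Fix a radial function $\chi\in C_0^\infty(\{|z|<1\})$ with integral $1$, and put
\[
Sg(y)=\int\rho(y)^2\chi\bigl(\rho(y)(y-y')\bigr)g(y')\,dy',\qquad S_1=[y\cdot\nabla,S].
\]
The kernel of $S_1$ is $(\rho^2+|y|^2)\chi_1(\rho(y-y'))$, where $\rho=\rho(y)$ and $\chi_1=\operatorname{div}(z\chi)$. Both kernels are supported where $y'\in\op B_y:=\{|y'-y|<1/\rho(y)\}$, and their derivatives of order $k$ in $y$ are $O(\rho^{2+k})$. The operator $S$ fixes affine functions. Hence $S_1$, and $\nabla^kS$ for $k\ge2$, annihilate them.

Since $\rho$ is comparable to $\rho(y)$ on the dilated ball $3\op B_y$, the integrals of $\rho(y)^2\|f\|_{L^2(\op B_y)}^2$ and of $\rho(y)^2\|f\|^2_{L^2(3\op B_y)}$ are both comparable to $\|f\|_2^2$. The kernel bounds therefore give
\begin{equation}\label{S1}
\|\rho^{-k}\nabla^kSg\|_p\le C_k\|g\|_p,\qquad p=2,\infty,\quad k\ge0 .
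\end{equation}
By Poincar\'e's inequality, $g$ differs from an affine function by at most $C\rho(y)^{-2}\|\nabla^2g\|_{L^2(3\op B_y)}$ in $L^2(3\op B_y)$. Subtracting this affine function, we find
\[
|\nabla^kS_1g(y)|\le C_k\rho^{k-1}\|\nabla^2g\|_{L^2(3\op B_y)},\qquad
\|g-Sg\|_{L^2(\op B_y)}\le C\rho^{-2}\|\nabla^2g\|_{L^2(3\op B_y)} .
\]
The first bound also holds for $S$ if $k\ge2$. Integration in $y$ gives, for $k\ge0$,
\begin{equation}\label{S2}
\|\rho^{2-k}\nabla^kS_1g\|_2+\|\rho^{-k}\nabla^{k+2}Sg\|_2+\|g-Sg\|_\Sigma\le C_k\|\nabla^2g\|_2 .
\end{equation}

Write $f\equiv\tilde f$ if $f-\tilde f=O_\Sigma(\|g\|_X)$. Let $s_n$ denote any smooth function with $|\nabla^ks_n|\le C_k\rho^{-n-k}$ for all $k$. By \eqref{S2}, $\|Sg\|_X\le C\|g\|_X$. So \eqref{S2} and Lemma~\ref{lem_spaces}(1) show that
\begin{equation}\label{negl}
g-Sg\equiv s_4Sg\equiv s_3\nabla Sg\equiv s_2\nabla^2Sg\equiv s_3\nabla^3Sg
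\equiv s_0S_1g\equiv s_1\nabla S_1g\equiv0 .
\end{equation}
In the rest of this subsection, $c=c_{m,\mu}$ and $b=(\mu-m)/m$. We define
\begin{align*}
\op Rg&=\Bigl(\frac1{c\rho^2}+\frac{c+i(b+1)}{c^2\rho^4}\Bigr)Sg-\frac{ib}{c^2\rho^4}\,y\cdot\nabla Sg,\\
\op Kg&=\frac i2[y\cdot\nabla,\op R]g+\Bigl(\frac1{2m}\Delta+ib(y\cdot\nabla+1)+c|y|^2\Bigr)\op Rg-g .
\end{align*}
Then \eqref{R3} follows from \eqref{conj}, and \eqref{R1} follows from \eqref{S1}. By \eqref{negl}, we have $\op Rg\equiv c^{-1}\rho^{-2}g$, $\Delta\op Rg\equiv0$ and
\begin{align*}
\frac i2[y\cdot\nabla,\op R]g&\equiv-\frac i{c\rho^2}Sg,\\
ib(y\cdot\nabla+1)\op Rg&\equiv\frac{ib}{c\rho^2}(y\cdot\nabla Sg-Sg),\\
c|y|^2\op Rg&\equiv Sg+\frac{i(b+1)}{c\rho^2}Sg-\frac{ib}{c\rho^2}\,y\cdot\nabla Sg .
\end{align*}
The sum of the right sides is $Sg\equiv g$. Hence $\op Kg\equiv0$, and \eqref{R2} is proved. \qed

\subsection{Proof of Proposition~\ref{prp_quad}(2)}\label{app_equal}

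By symmetry we may assume $m_3=m_2$. For $\re z>0$, let $K_z=z^{-1}e^{-|x|^2/2z}$. Then
\begin{gather*}
\op U_m(t)K_z=K_{z+it/m},\qquad K_zK_{z'}=\frac{K_{zz'/(z+z')}}{z+z'},\\
\int K_z\,dx=2\pi,\qquad \|K_z\|_3^3=\frac{C}{|z|\re z}.
\end{gather*}
We take $\varphi_j=\eps K_1$ for $j=1,2,3$, and put
\[
u_j^{(1)}(t)=K_{1+it/m_j},\qquad
u_j^{(2)}(t)=-i\int_0^t\op U_{m_j}(t-s)F_j(u^{(1)}(s))\,ds,\qquad
w=u-\eps u^{(1)} .
\]
Let $\beta\in(0,1)$ be a small constant, $T=\beta^2\eps^{-4}$, and $\|f\|_*=T^{1/3}\|f\|_{L^3([0,T]\times\R^2)}$. We take $\eps$ so small that $T\ge2$.

We first show that
\begin{equation}\label{u2}
\|u^{(2)}\|_*\le CT^{1/2}.
\end{equation}
Each $F_j(u^{(1)}(s))$ equals $\lambda_jK_zK_{z'}$, with $z=1+is/\tm_k$ and $z'=1+is/\tm_l$. Moreover,
\[
\re\frac{zz'}{z+z'}=\frac{|z|^2+|z'|^2}{|z+z'|^2}\ge\frac12 .
\]
If $\tm_k+\tm_l\ne0$, then $|z+z'|\ge c\jb s$. So the norm of $\op U_{m_j}(t-s)(K_zK_{z'})$ in $L^3_{t,x}([0,T]\times\R^2)$ is at most $C\jb s^{-1}(\log T)^{1/3}$. If $\tm_k+\tm_l=0$, then $K_zK_{z'}=\frac12K_{|z|^2/2}$, and this norm is at most $C\jb s^{-2/3}\log^{1/3}(1+CT/\jb s^2)$. In both cases the integral over $0\le s\le T$ is at most $CT^{1/6}$, which proves \eqref{u2}.

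Suppose now that $t\|u(t)\|_\infty\le\eta_0$ on $(0,T^*)$, where $\eps\le\eta_0$ and $\eta_0$ is small. Then $T^*=\infty$, and
\[
\frac d{dt}\|w\|_2\le\frac{C(\eps^2+\eta_0\|w\|_2)}{1+t},\qquad\text{whence}\qquad
\|w(t)\|_2\le C\eps^2(1+t)^{1/8}.
\]
The function $w-\eps^2u^{(2)}$ is the Duhamel integral of $F(w)$ and of terms bounded by $C\eps|u^{(1)}||w|$. The latter have norm at most $C\eps^3T^{1/8}\le C\eps^{5/2}$ in $L^1(0,T;L^2)$, and we apply to them the Strichartz estimate in $L^6_tL^3_x$ (see \cite{Caz}). To $F(w)$ we apply $\|\op U_m(t)\|_{L^{3/2}\to L^3}\le C|t|^{-1/3}$ and Young's inequality in $t$. Since $\eps^2T^{1/2}=\beta$, we obtain
\[
\|w-\eps^2u^{(2)}\|_*\le C\eps^{1/2}\beta+C\|w\|_*^2 .
\]
The same inequality holds when the functions are restricted to $[0,T']$ with $T'\le T$. By \eqref{u2} and continuity in $T'$,
\begin{equation}\label{w_est}
\|w\|_*\le C\beta,\qquad \|w-\eps^2u^{(2)}\|_*\le C\beta(\eps^{1/2}+\beta).
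\end{equation}

Consider the seminorm
\[
\op N(f)=\frac1T\int_{T/2}^T\Bigl|\int f(t,x)e^{-|x|^2/2t}\,dx\Bigr|\,dt .
\]
H\"older's inequality gives $\op N(f)\le C\|f\|_*$. Also $\op N(u_1)\le C\eta_0$ and $\op N(u_1^{(1)})\le C$. On the other hand, since $m_3=m_2$,
\[
\int u_1^{(2)}(t,x)e^{-|x|^2/2t}\,dx
=-i\pi\lambda_1\int_0^t\frac{t\,ds}{t+\frac12(1+s^2/m_2^2)+i(t-s)/m_1}.
\]
The integrand has positive real part, which is at least $c$ for $s\le\sqrt t$ when $t\ge1$. Hence $\op N(\eps^2u_1^{(2)})\ge c\beta$, and \eqref{w_est} gives
\[
c\beta\le C\bigl(\eta_0+\beta\eps^{1/2}+\beta^2\bigr).
\]
We fix $\beta$ small, and then $\eta_0$ much smaller than $\beta$. This inequality is then false for all small $\eps$. So $\sup_tt\|u(t)\|_\infty>\eta_0$ for all small $\eps$, and the system is unstable. \qed

\end{document}
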